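\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathrm{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{algorithm}{Algorithm}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\title{\textbf{Convergence of the Quantile Regression EM Algorithm:\\ A Characterization and Counterexamples\\ with Classical Measurement Error}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent This paper studies the EM-type algorithm of Wei and Carroll (2009) and Arellano and Bonhomme (2016), which fits a quantile regression with latent variables by alternating between imputation and ordinary quantile regressions. It has not been known whether the algorithm recovers the true parameter of a correctly specified and identified model, even from nearby starting values. We show that it need not, and we characterize the models in which it always does. Suppose that the design is unsaturated, the quantile grid is fine, and some share of the sample is observed without error. Then local convergence holds under every regular measurement scheme if and only if the model is a location model. It holds under every such scheme with observed covariates if and only if the model is a location-scale model. Failure also occurs with classical normal error in a covariate or in the outcome, with no error-free data, and arbitrarily close to a location model. In these examples, adding a suitable share of error-free data gives the estimating equations false roots.
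\end{abstract}

\section{Introduction}

Quantile regression (QR) is often applied to variables that the researcher does not see, such as a mismeasured covariate, an individual effect, or the persistent part of earnings. A widely used method relies on the fact that a QR model imposed at all quantile levels describes an entire conditional distribution. Given current coefficients, one imputes the latent variables by Bayes' rule, runs quantile regressions on the completed data, and repeats. Wei and Carroll (2009) introduced this iteration for mismeasured covariates. Arellano and Bonhomme (2016) developed a simulated version for panel data, which Arellano, Blundell and Bonhomme (2017) use to estimate nonlinear earnings dynamics. Callaway, Li, Murtazashvili and Tsyawo (2021) give the version for a mismeasured outcome.

The method resembles the EM algorithm, but its update does not maximize a likelihood. The usual guarantees are therefore unavailable, and the large-sample theory takes the needed properties as premises. The consistency theory concerns a root of the estimating equations and assumes that the population root is unique. The theory for the simulated version approximates the iterates by a stationary autoregression around the true value, which presupposes that this value is stable. For a true EM algorithm in a regular model, the truth is both an isolated root and a stable one as soon as the Fisher information is nonsingular. The question we answer is whether correct specification and identification are enough for the QR version.

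They are not. Our first result is a characterization (Theorems \ref{thm:suff} and \ref{thm:nec}). Given any positive share of error-free observations, the algorithm converges locally in a location-scale model whose scale depends only on observed variables. In every model that is not location-scale, some measurement scheme makes the truth unstable even though all covariates are observed. If covariates may be latent, this happens in every model that is not a pure location shift. Thus a guarantee is missing in exactly the case that motivates QR, in which covariates change the shape of the distribution.

Our second result shows that no unusual scheme is needed (Theorem \ref{thm:classical}). Additive normal error of known variance can make the truth unstable, whether it affects the outcome or a covariate. For a covariate, the noise-to-signal ratio may be arbitrarily small. With a suitable share of error-free observations, the same models have false roots. Our third result is an elementary example in which the sample algorithm is inconsistent from every fixed starting value that has the wrong median (Proposition \ref{prop:global}).

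The source of the problem is that a likelihood update projects the imputed distribution orthogonally onto the model, whereas QR generally projects it obliquely. An oblique projection composed with a conditional expectation can have a negative eigenvalue. Along the corresponding direction the algorithm moves away from the truth.

\subsubsection*{Related Work}

The convergence theory of EM goes back to Dempster, Laird and Rubin (1977) and Wu (1983); see Nielsen (2000) for stochastic EM and Balakrishnan, Wainwright and Yu (2017) for the passage from population to sample iterations. The proof of our Theorem \ref{thm:suff} is a weighted form of the missing information argument of Dempster, Laird and Rubin. Elashoff and Ryan (2004) study EM with general estimating equations. Pastorello, Patilea and Renault (2003) and Dominitz and Sherman (2005) treat iterative estimators under an assumed contraction property, and Wei (2022) proposes a way to speed up the QR algorithm. We know of no earlier result that establishes or refutes stability for this algorithm from conditions on the model.

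Similar failures are known for other methods. Pesendorfer and Schmidt-Dengler (2010) show that an iterative estimator for dynamic games can be inconsistent because the true value is unstable. In tomography, an iteration can diverge when its backprojector is not the adjoint of its projector (Zeng and Gullberg, 2000). Our construction of false roots uses the odd multiplicity argument of Krasnosel'skii (1964). Our results do not concern estimators that avoid the iteration, such as those of Hausman, Liu, Luo and Palmer (2021) and Li, Ma and Wang (2026).

\subsubsection*{Organization of the paper}

Section \ref{sec:alg} describes the algorithm. Section \ref{sec:local} characterizes local convergence, Section \ref{sec:classical} treats classical measurement error, and Section \ref{sec:global} gives the example of inconsistency. Section \ref{sec:conc} concludes. All proofs are in the appendices.

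\section{The Algorithm}\label{sec:alg}

\subsubsection*{Notation}

A prime on a vector denotes its transpose, and a dot denotes a derivative in the quantile level. We write $\psi_\tau(w)=\tau-\ind{w<0}$, $\rho_\tau(w)=w\psi_\tau(w)$ and $\varphi_\tau(v)=\tau-\ind{v<\tau}$. The space $\U$ consists of the continuous functions $u:[0,1]\to\R^K$ with $u(0)=u(1)=0$, with norm $\|u\|=\sup_\tau|u(\tau)|$. The grid is $\tau_l=l/L$ for $l=0,\dots,L$. Linear interpolation on the grid is denoted by $\mathcal I_L$, and $\U_L=\mathcal I_L\U$.

\bigskip

The model with coefficient function $b$ is
\begin{equation}\label{eq:model}
Y^*=X'b(V),\qquad V\sim U[0,1]\text{ independent of }X .
\end{equation}
For each unit, independently and with probability $p\in[0,1)$, the pair $(X,Y^*)$ is observed. We call $p$ the \emph{validation share}. Otherwise we observe only a variable $Z$, drawn from a Markov kernel given $(X,Y^*)$, which we call the \emph{measurement scheme}. The scheme and the law of $X$ are known. In practice only the law of the latent covariates given the observed ones is needed. In Wei and Carroll (2009), $Z$ consists of $Y^*$, the error-free covariates, and a noisy measure of the others. In the equation for the individual effect in Arellano and Bonhomme (2016), $Y^*$ is the effect and $Z$ consists of $X$ and the unit's outcomes.

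\begin{assumption}[Quantile Regression]\label{as:qr}
The support $\mathcal X\subset\R^K$ of $X$ is compact and $\E[XX']$ is nonsingular. The function $\beta:[0,1]\to\R^K$ is $C^2$, and $x'\dot\beta(\tau)>0$ on $\mathcal X\times[0,1]$.
\end{assumption}

The algorithm works with linear splines. To make the model exactly correct, we let the data be generated by \eqref{eq:model} with $b=\beta_L:=\mathcal I_L\beta$, which we call the \emph{truth}. A \emph{candidate} is a function $b\in\beta_L+\U_L$ such that $x'b$ is nondecreasing for all $x\in\mathcal X$. Implementations differ in how they model the two outer cells of the grid. We supply the true endpoints, so that no failure can be attributed to the tails.

\begin{algorithm}\label{alg}
Start from a candidate $b^{(0)}$ and repeat the following steps.
\begin{enumerate}
\item For each unit without validation data, impute $(X,Y^*)$ from its conditional law given $Z$ under $b^{(t)}$, using either the exact law or a fixed number of fresh draws from it.
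\item For $l=1,\dots,L-1$, let $b^{(t+1)}(\tau_l)$ be the $\tau_l$ regression quantile of $Y^*$ on $X$ in the completed data, each unit having total weight one. Interpolate linearly.
\end{enumerate}
\end{algorithm}

Let $\widetilde\E_b$ denote expectation over the completed data in the population when the imputation uses $b$. The population algorithm is $b^{(t+1)}=M_L(b^{(t)})$, where
\begin{equation}\label{eq:M}
M_L(b)(\tau_l)\in\arg\min_c\ \widetilde\E_b\big[\rho_{\tau_l}(Y^*-X'c)\big].
\end{equation}
It is meant to solve the estimating equations
\begin{equation}\label{eq:Psi}
\Psi_l(b):=\widetilde\E_b\big[X\psi_{\tau_l}(Y^*-X'b(\tau_l))\big]=0,\qquad l=1,\dots,L-1 .
\end{equation}
The truth always solves \eqref{eq:Psi}. Any other candidate that does so is a \emph{false root}.

\begin{definition}
The truth is \emph{attracting} if there are $r,C>0$ and $\gamma<1$ such that every population run started within distance $r$ of $\beta_L$ satisfies $\|b^{(t)}-\beta_L\|\le C\gamma^t\|b^{(0)}-\beta_L\|$. It is \emph{unstable} if there are $r,C>0$, $\gamma>1$ and a nonempty open cone $\mathcal C\subset\U_L$ such that every population run started in $\beta_L+\mathcal C$ satisfies $\|b^{(t)}-\beta_L\|\ge C\gamma^t\|b^{(0)}-\beta_L\|$ until this distance exceeds $r$.
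\end{definition}

\section{Local Convergence}\label{sec:local}

\subsection{Linearization}

We impose one regularity condition on the scheme.

\begin{assumption}[Regular Scheme]\label{as:scheme}
For $c$ in a neighborhood of $\beta([0,1])$, when $Y^*=X'c$ the variable $Z$ has a density $q(\cdot\mid c)$ with respect to a $\sigma$-finite measure $\nu$. Let $m(z\mid c)=\E[X\mid Z=z]\,q(z\mid c)$, also computed with $Y^*=X'c$. As maps into $L^1(\nu)$, $c\mapsto q(\cdot\mid c)$ is continuously differentiable and $c\mapsto m(\cdot\mid c)$ is continuous.
\end{assumption}

Assumption \ref{as:scheme} allows smooth errors in the outcome. It also allows an exactly observed outcome when a latent covariate has a smooth density and a nonzero coefficient.

The density of $Z$ under $b$ is $g_b=\int_0^1q(\cdot\mid b(v))\,dv$. Write $g=g_\beta$, and let expectations without a subscript be taken under $\beta$. Define
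\[
f(x,\tau)=\frac1{x'\dot\beta(\tau)},\qquad H(\tau)=\E[f(X,\tau)XX'],\qquad \D u=\int_0^1\nabla_cq(\cdot\mid\beta(v))'u(v)\,dv ,
\]
and define operators $A$ and $J$ on $\U$ by
\begin{equation}\label{eq:A}
(Au)(\tau)=H(\tau)^{-1}\int\E[X\varphi_\tau(V)\mid Z=z]\,(\D u)(z)\,d\nu(z),\qquad J=(1-p)(I-A).
\end{equation}
Let $N_L(u)\in\U_L$ take the value $H(\tau_l)^{-1}\Psi_l(\beta_L+u)$ at $\tau_l$.

The density of a spline model jumps at the knots, so $M_L$ need not be differentiable at the truth. The next lemma shows that it is nearly linear on fine grids.

\begin{lemma}\label{lem:lin}
Under Assumptions \ref{as:qr} and \ref{as:scheme}, $A$ is compact and $\mathcal I_LA\to A$ in operator norm. For every $\varepsilon>0$ and all large $L$, there is $r>0$ such that, for all $p$ and all $u\in\U_L$ with $\|u\|\le r$,
\[
\|M_L(\beta_L+u)-\beta_L-Ju\|\le\varepsilon\|u\|,\qquad \|N_L(u)-(J-I)u\|\le\varepsilon\|u\| .
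\]
On this set $N_L$ is continuous in $(u,p)$.
\end{lemma}

\begin{proposition}\label{prop:dyn}
Under Assumptions \ref{as:qr} and \ref{as:scheme}, the following hold for all large $L$.
\begin{enumerate}
\item[(a)] If the spectrum of $A$ lies in $[0,1]$ and $p>0$, the truth is attracting.
\item[(b)] If $A$ has an eigenvalue $-\lambda<0$ and $0\le p<\lambda/(1+\lambda)$, the truth is unstable.
\item[(c)] If $A$ has a negative eigenvalue of odd algebraic multiplicity, then for every small $r>0$ there is $p\in(0,1)$ for which \eqref{eq:Psi} has a false root at distance $r$ from the truth.
\end{enumerate}
\end{proposition}

In (a) and (b), the required size of $L$ may depend on $p$. Whenever $p>0$, the validation data alone identify the model.

\subsection{The Models in Which the Algorithm Converges}

We call the model \emph{location-scale} if $x'\dot\beta(\tau)=\varsigma(x)/f_0(\tau)$ on $\mathcal X\times[0,1]$ for some positive functions $\varsigma$ and $f_0$. It is a \emph{location} model if, in addition, $\varsigma$ is constant.

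\begin{theorem}\label{thm:suff}
Suppose that Assumptions \ref{as:qr} and \ref{as:scheme} hold, the model is location-scale, and $\varsigma(X)$ is a function of $Z$. Then the spectrum of $A$ lies in $[0,1]$. Hence, for every $p>0$, the truth is attracting for all large $L$.
\end{theorem}

For a mismeasured covariate, Theorem \ref{thm:suff} covers heteroskedasticity that depends only on the error-free covariates. A converse must exclude saturated designs, in which QR simply computes quantiles cell by cell. A \emph{circuit} is a linearly dependent set of vectors whose proper subsets are all linearly independent.

\begin{assumption}[Unsaturated Design]\label{as:design}
Any two points of $\mathcal X$ belong to a circuit contained in $\mathcal X$.
\end{assumption}

With an intercept, Assumption \ref{as:design} holds for one covariate that takes at least three values, and for any number of covariates whose support has nonempty interior.

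\begin{theorem}\label{thm:nec}
Suppose that Assumptions \ref{as:qr} and \ref{as:design} hold.
\begin{enumerate}
\item[(a)] If the model is not location-scale, there is a regular scheme with $X$ observed for which $A$ has an algebraically simple negative eigenvalue.
\item[(b)] If the model is not a location model, there is a regular scheme with $X$ latent for which $A$ has an algebraically simple negative eigenvalue.
\end{enumerate}
\end{theorem}

Say that the algorithm \emph{converges locally} under a scheme if, for every $p>0$, the truth is attracting for all large $L$. The two theorems and Proposition \ref{prop:dyn} give the following characterization.

\begin{corollary}
Under Assumptions \ref{as:qr} and \ref{as:design}, the algorithm converges locally under every regular scheme if and only if the model is a location model. It converges locally under every regular scheme with $X$ observed if and only if the model is location-scale.
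\end{corollary}

The results of this section are proved in Appendix \ref{app:local}.

\begin{remark}
Damping does not remove the instability. Replacing $M_L(b)$ by $b+a(M_L(b)-b)$ with $0<a<1$ replaces $J$ by $I+a(J-I)$. This operator still has a real eigenvalue above one, and the proof of Proposition \ref{prop:dyn}(b) applies to it.
\end{remark}

\section{Classical Measurement Error}\label{sec:classical}

The schemes in Theorem \ref{thm:nec} are tailored to the model. We now show that additive normal error is enough. Call a function $u$ on $[0,1]$ \emph{odd} if $u(1-\tau)=-u(\tau)$, and \emph{even} if $u(1-\tau)=u(\tau)$. Let $X_1$ be any bounded covariate that takes at least three values, normalized to mean zero and variance one. Let $Q$ be any odd $C^2$ function with $\dot Q>0$. We perturb the location model with quantile function $Q$ to
\begin{equation}\label{eq:Qx}
Q_x(\tau)=Q(\tau)+\alpha\,x\,s(\tau),
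\end{equation}
where $\alpha>0$ is small and $s$ is given by the next lemma.

\begin{lemma}\label{lem:s}
There is an odd $C^2$ function $s$ such that $G_1(\tau):=2\int_0^1\varphi_\tau(v)Q(v)s(v)\,dv$ satisfies
\begin{equation}\label{eq:s}
\int_0^1Q\dot QG_1\,d\tau=0\qquad\text{and}\qquad\int_0^1s\dot QG_1\,d\tau<0 .
\end{equation}
For $Q(\tau)=2\tau-1$ one may take $s(\tau)=P_5(2\tau-1)$, where $P_5$ is the Legendre polynomial of degree five.
\end{lemma}

We consider two models. In both, $e$ is standard normal and all primitive random variables are independent.

\medskip\noindent\textbf{Mismeasured outcome.} The covariates are $X=(1,X_1)'$, and
\[
Y^*=Q_{X_1}(V),\qquad Z=(X_1,\ Y^*+\sigma e).
\]

\noindent\textbf{Mismeasured covariate.} Let $D=\pm1$ with equal probabilities. Let $X_2=\sigma\xi$, where $\xi$ has density proportional to $(1-t^2)^4$ on $[-1,1]$, and fix any $\kappa>0$. The covariates are $X=(1,X_1,D,DX_1,X_2)'$, and
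\[
Y^*=Q_{X_1}(V)+X_2,\qquad Z=(Y^*,\ X_1,\ D,\ X_2+\kappa\sigma e).
\]

These displays specify $\beta$, and the data are generated from its interpolant as before. The second model is the setting of Wei and Carroll (2009), and all five coefficient functions are updated.

\begin{theorem}\label{thm:classical}
In each of the two models, for all small $\alpha>0$, all $\sigma\ge\sigma_0(\alpha)$ and all $L\ge L_0(\alpha,\sigma)$, the following hold.
\begin{enumerate}
\item[(a)] The law of $Z$ identifies $\beta_L$.
\item[(b)] With no validation data, the truth is unstable.
\item[(c)] For every small $r>0$ there is a validation share for which \eqref{eq:Psi} has a false root at distance $r$ from the truth.
\end{enumerate}
\end{theorem}

The instability carries over to an i.i.d.\ sample of size $n$.

\begin{corollary}\label{cor:sample}
In Theorem \ref{thm:classical}(b) there is $r>0$ with the following property. For every $b^{(0)}\in\beta_L+\mathcal C$ with $0<\|b^{(0)}-\beta_L\|\le r$, there is $t$ such that the sample iterates of Algorithm \ref{alg}, exact or simulated, satisfy $\P(\|\widehat b^{(t)}-\beta_L\|>r)\to1$ as $n\to\infty$.
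\end{corollary}

The proofs are in Appendix \ref{app:classical}.

\begin{remark}
The negative eigenvalue that we exhibit has order $\alpha^2\sigma^{-4}$, so the drift in these examples is slow. A stopping rule based on small changes between iterates would then not detect it.
\end{remark}

\section{Inconsistency from Fixed Starting Values}\label{sec:global}

Instability is a local property, and it leaves open whether a run could later return to the truth. In the following example no return is possible. Let $K=1$, let $X$ equal $1$ with probability $2/3$ and $3$ otherwise, and let $\beta(\tau)=2\tau-1$. The true median coefficient is zero. The covariate is latent. Units with $X=1$ report the sign of the outcome and units with $X=3$ report the opposite:
\[
Z=\ind{X=1,\ Y^*>0}+\ind{X=3,\ Y^*\le0}.
\]

\begin{proposition}\label{prop:global}
Let $L$ be any even number and let $0<p\le1/(40L)$, so that the model is identified. Fix $\delta\in(0,1)$. With probability tending to one as $n\to\infty$, every run of the exact sample algorithm with $|b^{(0)}(1/2)|\ge\delta$ satisfies $|\widehat b^{(t)}(1/2)|\ge\delta$ for all $t$. For a run with simulated imputations, the same holds for all $t\le e^{cn}$, where $c=c(\delta,L)>0$.
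\end{proposition}

The proof, in Appendix \ref{app:global}, does not use Assumption \ref{as:scheme}.

\section{Conclusion}\label{sec:conc}

Correct specification and identification do not ensure that the quantile regression EM algorithm converges to the truth, or that its estimating equations have a unique root. With some validation data, local convergence is guaranteed in location-scale models with an observed scale. Outside the location-scale class it depends on the measurement scheme and has to be checked.

Two questions remain. We have treated one QR equation with a known scheme, so for panel models our results apply to one equation with the others held at their true values. We have not analyzed the simultaneous update of several equations. Also, without validation data, Theorem \ref{thm:suff} shows that $J$ has no expanding direction, but it does not prove convergence on a fixed grid.

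\section*{References}
\begingroup\small\setlength{\parindent}{0pt}\setlength{\parskip}{3pt}

Arellano, M., R. Blundell and S. Bonhomme (2017). Earnings and consumption dynamics: a nonlinear panel data framework. \emph{Econometrica} 85, 693--734.

Arellano, M. and S. Bonhomme (2016). Nonlinear panel data estimation via quantile regressions. \emph{Econometrics Journal} 19, C61--C94.

Balakrishnan, S., M. J. Wainwright and B. Yu (2017). Statistical guarantees for the EM algorithm: from population to sample-based analysis. \emph{Annals of Statistics} 45, 77--120.

Callaway, B., T. Li, I. Murtazashvili and E. S. Tsyawo (2021). Distributional effects with two-sided measurement error: an application to intergenerational income mobility. arXiv:2107.09235.

Dempster, A. P., N. M. Laird and D. B. Rubin (1977). Maximum likelihood from incomplete data via the EM algorithm. \emph{Journal of the Royal Statistical Society B} 39, 1--38.

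Dominitz, J. and R. P. Sherman (2005). Some convergence theory for iterative estimation procedures with an application to semiparametric estimation. \emph{Econometric Theory} 21, 838--863.

Elashoff, M. and L. Ryan (2004). An EM algorithm for estimating equations. \emph{Journal of Computational and Graphical Statistics} 13, 48--65.

Hausman, J., H. Liu, Y. Luo and C. Palmer (2021). Errors in the dependent variable of quantile regression models. \emph{Econometrica} 89, 849--873.

Kato, T. (1995). \emph{Perturbation Theory for Linear Operators}. Springer.

Krasnosel'skii, M. A. (1964). \emph{Topological Methods in the Theory of Nonlinear Integral Equations}. Pergamon.

Li, M., Y. Ma and L. Wang (2026). Quantile regression with measurement errors. arXiv:2607.00188.

Nielsen, S. F. (2000). The stochastic EM algorithm: estimation and asymptotic results. \emph{Bernoulli} 6, 457--489.

Pastorello, S., V. Patilea and E. Renault (2003). Iterative and recursive estimation in structural nonadaptive models. \emph{Journal of Business and Economic Statistics} 21, 449--509.

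Pesendorfer, M. and P. Schmidt-Dengler (2010). Sequential estimation of dynamic discrete games: a comment. \emph{Econometrica} 78, 833--842.

Wei, S. (2022). Estimating latent-variable panel data models using parameter-expanded SEM methods. CEMFI Working Paper 2206.

Wei, Y. and R. J. Carroll (2009). Quantile regression with measurement error. \emph{Journal of the American Statistical Association} 104, 1129--1143.

Wu, C. F. J. (1983). On the convergence properties of the EM algorithm. \emph{Annals of Statistics} 11, 95--103.

Zeng, G. L. and G. T. Gullberg (2000). Unmatched projector/backprojector pairs in an iterative reconstruction algorithm. \emph{IEEE Transactions on Medical Imaging} 19, 548--555.

\endgroup

\appendix

\section{Proofs of Results in Section \ref{sec:local}}\label{app:local}

We use the following standard fact (Kato, 1995, Chapter IV, \S3). Suppose that a circle avoids the spectrum of a bounded operator and encloses only eigenvalues, of finite total algebraic multiplicity. Then that total is unchanged by perturbations of small norm. In particular, an algebraically simple negative eigenvalue of a real compact operator persists under small real perturbations.

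\subsection{Proof of Lemma \ref{lem:lin}}

\emph{Step 1: compactness.} Let $\Xi=\int_0^1|\nabla_cq(\cdot\mid\beta(v))|\,dv\in L^1(\nu)$, so that $|\D u|\le\Xi\|u\|$. On $\{g=0\}$ the nonnegative function $q(\cdot\mid c)$ vanishes at $c=\beta(v)$, and hence so does its derivative. Thus $\Xi\,d\nu$ is absolutely continuous with respect to $g\,d\nu$. It follows that, for uniformly bounded functions $\chi$,
\begin{equation}\label{eq:ui}
\int|\chi|\,g\,d\nu\to0\quad\text{implies}\quad\sup_{\|u\|\le1}\int|\chi|\,|\D u|\,d\nu\to0 .
\end{equation}
Now $\E|X(\varphi_\tau(V)-\varphi_{\tilde\tau}(V))|\le C|\tau-\tilde\tau|$, and $H^{-1}$ is continuous. By \eqref{eq:ui}, the family $\{Au:\|u\|\le1\}$ is equicontinuous. Its members vanish at $0$ and $1$. Hence $A$ is compact on $\U$ and $\mathcal I_LA\to A$.

\emph{Step 2: expansion of the gradient.} Let $b=\beta_L+u$ with $\|u\|\le r$, let $\tau=\tau_l$, and let $|c-\beta_L(\tau)|\le(\|I-A\|+1)r$. We write $o(1)$ for a quantity that can be made arbitrarily small, uniformly in $(l,p,u,c)$, by taking first $L$ large and then $r$ small.

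Both $b-\beta$ and $\dot b-\dot\beta$ are uniformly $o(1)$. So $x'b$ is strictly increasing and has the same range as $x'\beta_L$. The laws of $(X,Y^*)$ under $b$ and $\beta_L$ are therefore equivalent, and the imputation is well defined. By Assumption \ref{as:scheme},
\[
\|g_b-g\|_{L^1}=o(1),\qquad\|g_b-g_{\beta_L}-\D u\|_{L^1}=o(1)\|u\| .
\]
The law of $(X,V)$ does not depend on $b$. So the imputed mean of a bounded function $\phi(X,V)$ is
\begin{equation}\label{eq:imp}
\int\E_b[\phi\mid z]\,g_{\beta_L}\,d\nu=\E\phi-\int\E_b[\phi\mid z]\,\D u\,d\nu+o(1)\|u\| .
\end{equation}
Let $v_x$ solve $x'b(v_x)=x'c$. Then $v_x-\tau=(f(x,\tau)+o(1))\,x'(c-b(\tau))$, and
\[
\psi_\tau(X'b(V)-X'c)=\varphi_\tau(V)-\Delta,\qquad\Delta=\ind{V<v_X}-\ind{V<\tau}.
\]

First take $\phi=X\varphi_\tau(V)$. Then $\E\phi=0$ and $\E_b[\phi\mid z]\,g_b(z)=\int_0^1\varphi_\tau(v)m(z\mid b(v))\,dv$. Continuity of $m$ and $q$ gives $\int|\E_b[\phi\mid z]-\E[\phi\mid z]|\,g\,d\nu=o(1)$. By \eqref{eq:ui}, the value of \eqref{eq:imp} is $-H(\tau)(Au)(\tau)+o(1)\|u\|$.

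Next take $\phi=X\Delta$. Then $\E\phi=(H(\tau)+o(1))(c-b(\tau))$, and
\[
\int|\E_b[\phi\mid z]|\,g\,d\nu\le\E|\phi|+C\|g_b-g\|_{L^1}=o(1).
\]
By \eqref{eq:ui}, the value of \eqref{eq:imp} is $(H(\tau)+o(1))(c-b(\tau))+o(1)\|u\|$.

Among validated units, $X\psi_\tau(Y^*-X'c)$ has mean $-(H(\tau)+o(1))(c-\beta_L(\tau))$. Combine the three terms and put $c^*=\beta_L(\tau)+(Ju)(\tau)$. We obtain
\begin{equation}\label{eq:grad}
-\widetilde\E_b[X\psi_\tau(Y^*-X'c)]=H(\tau)(c-c^*)+o(1)\big(\|u\|+|c-\beta_L(\tau)|\big).
\end{equation}

\emph{Step 3: conclusion.} The law of the completed data is equivalent to the true law. Hence the convex criterion in \eqref{eq:M} is differentiable, is strictly convex near $\beta_L(\tau)$, and has gradient \eqref{eq:grad}. For $u=0$ its minimizer is $\beta_L(\tau)$. For $u\ne0$ and $\varepsilon\le1$, the gradient points strictly outward on the sphere $|c-c^*|=\varepsilon\|u\|/2$ once the $o(1)$ term is small. The minimizer therefore lies inside this sphere and is unique. Step 1 gives $\|\mathcal I_LJu-Ju\|=o(1)\|u\|$, and the first inequality follows. Setting $c=b(\tau)$ in \eqref{eq:grad} gives the second.

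Finally, $\E_b[X\varphi_\tau(V)\mid z]$ is a bounded ratio of two functions that are $L^1$-continuous in $b$, and its denominator is positive almost surely under the truth. It is thus continuous in probability, so $N_L$ is continuous. \qed

\subsection{Proof of Proposition \ref{prop:dyn}}

\textbf{Part (a).} The spectral radius of $J$ is at most $1-p<1$, so $J$ is a strict contraction in an equivalent norm on $\U$. Apply Lemma \ref{lem:lin} with $\varepsilon$ small.

\medskip\noindent\textbf{Part (b).} The operator $J$ has the eigenvalue $(1-p)(1+\lambda)>1$, and its spectrum can accumulate only at $1-p$. Choose $1<\gamma_-<\gamma_+<(1-p)(1+\lambda)$ so that no spectral value has modulus in $[\gamma_-,\gamma_+]$. The Riesz decomposition gives invariant subspaces $\U=\U_+\oplus\U_-$ with $\U_+\ne\{0\}$, and equivalent norms on them with
\[
|Ju_+|\ge\gamma_+|u_+|,\qquad|Ju_-|\le\gamma_-|u_-| .
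\]
Let $\mathcal C=\{u\in\U_L:|u_+|>|u_-|\}$. For large $L$ this open cone contains the interpolant of a fixed nonzero element of $\U_+$. If $u\in\mathcal C$ and $\|u\|\le r$, Lemma \ref{lem:lin} shows that $\tilde u=M_L(\beta_L+u)-\beta_L$ satisfies
\[
|\tilde u_+|\ge(\gamma_+-C\varepsilon)|u_+|,\qquad|\tilde u_-|\le(\gamma_-+C\varepsilon)|u_+| ,
\]
where $C$ does not depend on $L$. Take $2C\varepsilon<\gamma_+-\gamma_-$. Then $\tilde u\in\mathcal C$ and $|\tilde u_+|\ge\gamma_-|u_+|$. Induction gives the claim.

\medskip\noindent\textbf{Part (c).} Let $-\lambda$ be the eigenvalue. Choose $\delta\in(0,\lambda)$ so that it is the only spectral value of $A$ within distance $\delta$ of $-\lambda$. Define $p_\pm$ by $p_\pm/(1-p_\pm)=\lambda\pm\delta$, and let $B_p=pI+(1-p)\mathcal I_LA$ on $\U_L$.

For large $L$, the inverses of $B_{p_\pm}$ are bounded uniformly in $L$, and $\mathcal I_LA$ has odd total multiplicity within distance $\delta$ of $-\lambda$. Its nonzero eigenvalues are those of its restriction to $\U_L$, and the nonreal ones come in conjugate pairs. Hence $\det B_{p_+}$ and $\det B_{p_-}$ have opposite signs.

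By Lemma \ref{lem:lin}, for every small $r$ we have $\|N_L(u)+B_pu\|<\|B_pu\|$ when $p=p_\pm$ and $\|u\|=r$. The Brouwer degree of $-N_L$ on the ball of radius $r$ therefore equals the sign of $\det B_p$ at these two values. By homotopy invariance of the degree, $N_L$ vanishes on the sphere $\|u\|=r$ for some $p\in(p_-,p_+)$. \qed

\begin{remark}\label{rem:sym}
The proof of (c) applies equally on a closed subspace $\mathbb V\subset\U$ that is mapped into itself by $A$ and $\mathcal I_L$, provided that $N_L$ maps small elements of $\mathbb V\cap\U_L$ into $\mathbb V$. The multiplicity is then counted on $\mathbb V$.
\end{remark}

\subsection{Proof of Theorem \ref{thm:suff}}

We first express $A$ through scores, in any model. Let $u\in\U$ be $C^2$. Under $\beta+tu$, the conditional density of $Y^*$ has a fixed support and is continuously differentiable in $t$, with a bounded derivative. At $t=0$, the derivative of the conditional distribution function at $y=x'\beta(v)$ is $-f(x,v)x'u(v)$. The score is therefore
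\[
S_u=-\partial_v\big\{f(X,v)X'u(v)\big\}\big|_{v=V}.
\]
Applying the measurement kernel gives $\D u=g\,\E[S_u\mid Z=\cdot\,]$. Hence
\begin{equation}\label{eq:score}
(Au)(\tau)=H(\tau)^{-1}\E\big[X\varphi_\tau(V)\,\E[S_u\mid Z]\big].
\end{equation}
By density, \eqref{eq:score} holds for all $u$ in the Sobolev space $\mathbb H=H^1_0([0,1];\R^K)$. For square integrable $R$, the function $\tau\mapsto\E[X\varphi_\tau(V)R]$ has the square integrable derivative $\E[XR]-\E[XR\mid V=\tau]$. Thus $A$ is a bounded operator on $\mathbb H$.

Now suppose that $f(x,\tau)=f_0(\tau)/\varsigma(x)$. Put $\Sigma=\E[XX'/\varsigma(X)]$ and $\zeta_u=f_0u$. Then $H=f_0\Sigma$ and $S_u=-X'\dot\zeta_u(V)/\varsigma(X)$. Give $\mathbb H$ the equivalent inner product
\[
\langle w,u\rangle=\int_0^1\dot\zeta_w'\,\Sigma\,\dot\zeta_u\,d\tau=\E[\varsigma(X)S_wS_u].
\]
By \eqref{eq:score}, $\Sigma\zeta_{Au}(\tau)=\E[X\varphi_\tau(V)\E[S_u\mid Z]]$. Differentiating, and using $\int_0^1\dot\zeta_w=0$, we find
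\[
\langle w,Au\rangle=-\E\big[X'\dot\zeta_w(V)\,\E[S_u\mid Z]\big]=\E\big[\varsigma(X)\,\E[S_w\mid Z]\,\E[S_u\mid Z]\big].
\]
The last equality holds because $\varsigma(X)$ is a function of $Z$. So $A$ is self-adjoint on $\mathbb H$, and $0\le A\le I$ by Jensen's inequality.

For complex $\lambda\notin[0,1]$, the range of $A-\lambda I$ on the complexification of $\U$ contains that of $\mathbb H$, and is therefore dense. Since $A$ is compact, the Fredholm alternative shows that $A-\lambda I$ is invertible. The last claim follows from Proposition \ref{prop:dyn}(a). \qed

\subsection{Proof of Theorem \ref{thm:nec}}

\emph{Step 1: an inequality on circuits.} Let $x_1,\dots,x_k$ be a circuit. Then $\sum a_jx_j=0$ for a vector $a$ that has no zero entry and is unique up to scale. Let $\theta_1,\dots,\theta_k$ be not all equal, and let $S$ be positive definite. We claim that some $d\in\R^k$ satisfies
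\begin{equation}\label{eq:circ}
\Big(\sum\theta_jd_jx_j\Big)'S\Big(\sum d_jx_j\Big)<0 .
\end{equation}
Indeed, $y=\sum\theta_ja_jx_j$ is nonzero. For $d_j=a_j(1-t\theta_j)$ the left side equals $-t\,y'Sy+O(t^2)$, which is negative for small $t>0$.

\emph{Step 2: binary schemes.} Let $G_x\in C_c^\infty(0,1)$ depend measurably on $x$ and range over a finite set of functions, with $|\dot G_x|\le1/2$. Let $F$ be the conditional distribution function of $Y^*$ under $\beta$. Draw $B=\pm1$ with
\[
\E[B\mid X,Y^*]=-\dot G_X\big(F(Y^*\mid X)\big).
\]
Both $Z=(X,B)$ and $Z=B$ are regular schemes. Under $\beta$ we have $\E[B\mid X]=\E[S_u\mid X]=0$, and
\[
\E[B\varphi_\tau(V)\mid X]=G_X(\tau),\qquad\E[BS_u\mid X]=\ell_X(u):=-\int_0^1\ddot G_X(v)f(X,v)X'u(v)\,dv .
\]
Thus $\E[S_u\mid X,B]=B\ell_X(u)$ and $\E[S_u\mid B]=B\,\E\ell_X(u)$. By \eqref{eq:score} and continuity,
\[
Au=H^{-1}\E[XG_X\ell_X(u)]\ \text{ if }Z=(X,B),\qquad Au=H^{-1}\E[XG_X]\,\E[\ell_X(u)]\ \text{ if }Z=B .
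\]
Rescaling all the $G_x$ multiplies $A$ by a positive constant, so we may ignore the bound on $\dot G_x$.

By a \emph{bump at $\tau_0$} we mean $\chi(\tau)=\delta^{1/2}\chi_0((\tau-\tau_0)/\delta)$, where $\chi_0\in C_c^\infty(\R)$ and $\int\dot\chi_0^2=1$. For every continuous $\phi$,
\begin{equation}\label{eq:bump}
-\int\ddot\chi\,\chi\,\phi\,d\tau\to\phi(\tau_0)\qquad\text{as }\delta\to0 .
\end{equation}
Below, $O_1,\dots,O_k$ are small disjoint neighborhoods of the points of a circuit in $\mathcal X$, and $\pi_j=\P(X\in O_j)>0$.

\emph{Step 3: part (b).} By Assumption \ref{as:design}, there are $\tau_0\in(0,1)$ and a circuit on which $\theta_j=f(x_j,\tau_0)$ is not constant. Take $d$ from \eqref{eq:circ} with $S=H(\tau_0)^{-1}$. Put $w(x)=\sum d_j\pi_j^{-1}\ind{x\in O_j}$ and $G_x=w(x)\chi$, where $\chi$ is a bump at $\tau_0$. For $Z=B$, the operator $A$ has rank at most one, and its trace is
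\[
-\int\ddot\chi\,\chi\,\phi\,d\tau,\qquad\phi(\tau)=\E[w(X)f(X,\tau)X']\,H(\tau)^{-1}\,\E[Xw(X)].
\]
For small $O_j$ we have $\phi(\tau_0)<0$. By \eqref{eq:bump} the trace is negative for a narrow bump, and it is then a simple eigenvalue.

\emph{Step 4: part (a).} By Assumption \ref{as:design}, there are distinct levels $v_1,v_2\in(0,1)$ and a circuit on which $\theta_j=f(x_j,v_2)/f(x_j,v_1)$ is not constant. Take $d$ from \eqref{eq:circ} with $S=H(v_2)^{-1}$. For $i=1,2$ define the $k\times k$ matrices
\[
F_i=\operatorname{diag}\big(f(x_j,v_i)\big),\qquad\Gamma_i=\big(x_j'H(v_i)^{-1}x_{l}\big)_{j,l},\qquad\Omega=\operatorname{diag}(d_j/a_j).
\]
The matrix $F_1\Gamma_1$ is similar to a symmetric matrix of rank $k-1$. So zero is a simple eigenvalue, with right eigenvector $a$ and left eigenvector $F_1^{-1}a$. Along $\Lambda_t=F_1\Gamma_1+t\,\Omega F_2\Gamma_2\Omega$, the derivative of this eigenvalue at $t=0$ is
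\[
\frac{a'F_1^{-1}\Omega F_2\Gamma_2\Omega a}{a'F_1^{-1}a}=\frac{(\sum\theta_jd_jx_j)'H(v_2)^{-1}(\sum d_jx_j)}{a'F_1^{-1}a}<0 .
\]
Fix $t>0$ such that $\Lambda_t$ has a simple negative eigenvalue.

Let $\chi_1,\chi_2$ be bumps at $v_1,v_2$ with disjoint supports, and put $G^j=\chi_1+\sqrt t\,(d_j/a_j)\chi_2$. Consider the finite-rank operator
\[
A^\circ u=-\sum_jH^{-1}x_jG^j\int_0^1\ddot G^j(v)f(x_j,v)x_j'u(v)\,dv .
\]
Its nonzero eigenvalues, with multiplicities, are those of the matrix with entries
\[
-\int_0^1\ddot G^jG^l\,f(x_j,\tau)\,x_j'H(\tau)^{-1}x_l\,d\tau .
\]
By \eqref{eq:bump}, this matrix tends to $\Lambda_t$ as the bumps narrow. Fix them so that $A^\circ$ has a simple negative eigenvalue. Finally, let $G_x=\pi_j^{-1/2}G^j$ on $O_j$ and $G_x=0$ elsewhere. For $Z=(X,B)$, we have $A\to A^\circ$ in norm as the $O_j$ shrink, so the eigenvalue persists. \qed

\section{Proofs of Results in Section \ref{sec:classical}}\label{app:classical}

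\subsection{Proof of Lemma \ref{lem:s}}

Since $Q(1/2)=0$, the derivative of $\dot Q/Q$ is negative in a punctured neighborhood of $1/2$. Choose a nonzero, smooth, odd function $G_1$, compactly supported in that punctured neighborhood, that satisfies the one linear restriction $\int Q\dot QG_1=0$. Put $s=-\dot G_1/(2Q)$. Then $s$ is odd and $C^2$, and $2\int\varphi_\tau Qs=G_1(\tau)$. Integration by parts gives
\[
\int s\dot QG_1\,d\tau=\frac14\int G_1^2\,\frac{d}{d\tau}\Big(\frac{\dot Q}{Q}\Big)\,d\tau<0 .
\]
In the explicit case, write $t=2\tau-1$. Then $s=(63t^5-70t^3+15t)/8$ and $G_1=-(9t^7-14t^5+5t^3)/8$. The two integrals in \eqref{eq:s} are $\int_{-1}^1tG_1\,dt=0$ and $-\frac12\int_{-1}^1(G_1/t)^2\,dt<0$. \qed

\subsection{Proof of Theorem \ref{thm:classical}}

Assumption \ref{as:qr} holds for small $\alpha$. In each model, $Z$ is obtained from $(X,Y^*)$ by adding known normal noise to one coordinate. The normal characteristic function has no zeros, so the law of $(X,Y^*)$ is identified, and hence so is $\beta_L$. This proves (a).

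For (b) and (c) we first study an auxiliary model in which $X=(1,X_1)'$, $Y^*=Q_{X_1}(V)$ and
\[
Z=(X_1,\ W,\ Y^*+\sigma\xi).
\]
Here $(\xi,W)$ is independent of $(X_1,V)$ and has the same law as $(-\xi,-W)$. Given $W$, the variable $\xi$ has a $C^2$ density $h=h(\cdot\mid W)$. Writing $h'$ and $h''$ for its derivatives, we require
\[
\E\int|h'|<\infty,\qquad 0<I_2:=\E\int\frac{(h'')^2}{h}<\infty ,
\]
with $0/0=0$. This scheme is regular. Let $A_0$ be its operator.

The reflection $(V,\xi,W)\mapsto(1-V,-\xi,-W)$ changes the sign of the outcome and preserves the model. It acts on coefficients by $u\mapsto-u(1-\cdot)$. Consequently $H(1-\tau)=H(\tau)$, and the subspace $\U_o$ of odd functions is preserved by $A_0$, $\mathcal I_L$ and $N_L$.

\medskip\emph{Step 1: the limit as $\sigma\to\infty$.} Let $R_x(\tau)=\int_0^1\varphi_\tau Q_x^2\,dv$. We show that, in operator norm on $\U_o$,
\begin{equation}\label{eq:lim}
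\sigma^4A_0\to\frac{I_2}{2}A_*,\qquad(A_*u)(\tau)=H(\tau)^{-1}\E\Big[XR_{X_1}(\tau)\int_0^1Q_{X_1}X'u\,dv\Big].
\end{equation}
Since $A_0u$ is odd, we may replace $\varphi_\tau$ in \eqref{eq:A} by $\bar\varphi_\tau=(\varphi_\tau-\varphi_{1-\tau})/2$. This function is even and has mean zero. Fix $X_1=x$. Write $h_\sigma(y)=h(y/\sigma)/\sigma$, $u_x=u_1+xu_2$ and $T_x=Q_x([0,1])$.

The image of $\bar\varphi_\tau(v)\,dv$ under $Q_x$ has mass zero and first moment zero. The image of $u_x(v)\,dv$ has mass zero. Integrating by parts twice in the first case and once in the second, we get
\begin{align*}
\int_0^1\bar\varphi_\tau(v)\,h_\sigma(y-Q_x(v))\,dv&=\int n_1(t)\,h_\sigma''(y-t)\,dt,&\int n_1&=\tfrac12R_x(\tau),\\
-\int_0^1u_x(v)\,h_\sigma'(y-Q_x(v))\,dv&=\int n_2(t)\,h_\sigma''(y-t)\,dt,&\int n_2&=\int_0^1Q_xu_x\,dv .
\end{align*}
Here $n_1$ and $n_2$ vanish outside $T_x$, $|n_1|\le C$, and $|n_2|\le C\|u\|$. The second left side is $\D u$. For a function $n$ supported in $T_x$, define
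\[
\Theta_\sigma n(\zeta)=\frac{\int n(t)\,h''(\zeta-t/\sigma)\,dt}{\big(\int_0^1h(\zeta-Q_x(v)/\sigma)\,dv\big)^{1/2}} .
\]
Substituting $y=\sigma\zeta$ in \eqref{eq:A} gives
\[
\sigma^4H(\tau)(A_0u)(\tau)=\E\Big[X\int\Theta_\sigma n_1\,\Theta_\sigma n_2\,d\zeta\Big].
\]
It therefore suffices to show that $\Theta_\sigma n\to(\int n)\,h''/\sqrt h$ in $L^2(d\zeta\times\P_W)$, uniformly in $x$ and in $|n|\le1$.

The density of $Q_x(V)$ is bounded below on $T_x$, and all the $T_x$ lie in one interval $[-T,T]$. By the Cauchy--Schwarz inequality,
\[
(\Theta_\sigma n)^2(\zeta)\le C\int_{-T}^T\frac{(h'')^2}{h}(\zeta-t/\sigma)\,dt .
\]
Translation is continuous in $L^1$, so the right side converges in $L^1(d\zeta\times\P_W)$ to $2CT(h'')^2/h$. In particular, its integral over $\{h=0\}$ tends to zero. On $\{h>0\}$, continuity of $h$ and $h''$ gives pointwise convergence of $\Theta_\sigma n$, uniformly in $(x,n)$. Dominated convergence with convergent majorants proves \eqref{eq:lim}.

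\medskip\emph{Step 2: a negative eigenvalue.} Factor $A_*=\mathcal B\mathcal M$ through the space of polynomials in $x$ of degree at most two, where
\begin{align*}
(\mathcal Mu)(x)&=\int Qu_1+x\int(Qu_2+\alpha su_1)+\alpha x^2\int su_2,\\
\mathcal B\phi&=H^{-1}\E[XR_{X_1}\phi(X_1)].
\end{align*}
The nonzero eigenvalues of $A_*$, with multiplicities, are those of $\mathcal M\mathcal B$. Use the basis $1$, $x$, $\phi_2$, where $\phi_2(x)=x^2-\E[X_1^3]x-1$. The variable $\phi_2(X_1)$ is orthogonal to $1$ and $X_1$. Also $c_2:=\E[X_1^2\phi_2(X_1)]=\E[\phi_2(X_1)^2]$ is positive, because $X_1$ takes at least three values.

Let $G_0(\tau)=\int\varphi_\tau Q^2$. Uniformly in $(x,\tau)$, we have $H^{-1}=\dot Q\,I+O(\alpha)$ and $R_x=G_0+\alpha xG_1+O(\alpha^2)$. Hence
\[
\mathcal B1=\binom{\dot QG_0}{0}+O(\alpha),\qquad\mathcal Bx=\binom{0}{\dot QG_0}+O(\alpha),\qquad\mathcal B\phi_2=\alpha c_2\binom{0}{\dot QG_1}+O(\alpha^2).
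\]
The function $G_0$ is odd, vanishes at $1/2$ and $1$, and is strictly concave between these points. So it has the sign of $Q$, and $c_0:=\int Q\dot QG_0>0$. The coefficient of $\phi_2$ in $\mathcal Mu$ is $\alpha\int su_2$. Using the first condition in \eqref{eq:s} for the last column, we obtain
\[
\mathcal M\mathcal B=\begin{pmatrix}c_0+O(\alpha)&O(\alpha)&O(\alpha^2)\\O(\alpha)&c_0+O(\alpha)&O(\alpha^2)\\O(\alpha)&O(\alpha)&\alpha^2c_2\int s\dot QG_1+O(\alpha^3)\end{pmatrix}.
\]
The determinant is $\alpha^2c_0^2c_2\int s\dot QG_1+O(\alpha^3)$, which is negative for small $\alpha$ by \eqref{eq:s}. Two eigenvalues are close to $c_0$, so the third is simple and negative. By \eqref{eq:lim}, for all large $\sigma$ the restriction of $A_0$ to $\U_o$ has an algebraically simple eigenvalue $-\lambda<0$.

\medskip\emph{Step 3: mismeasured outcome.} This is the auxiliary model with $\xi=e$ and $W=0$, for which $I_2=2$. Proposition \ref{prop:dyn}(b) gives (b), and Remark \ref{rem:sym} with $\mathbb V=\U_o$ gives (c).

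\medskip\emph{Step 4: mismeasured covariate.} Let $W=\xi+\kappa e$, and let $h_0$ be the density of $\xi$. Then $h(t\mid w)$ is proportional to $h_0(t)\exp\{-(w-t)^2/(2\kappa^2)\}$. At $(\xi,W)$,
\[
\frac{h'}{h}=\frac{h_0'}{h_0}+\frac e\kappa,\qquad\frac{h''}{h}=\frac{h_0''}{h_0}+\frac{2e}{\kappa}\,\frac{h_0'}{h_0}+\frac{e^2-1}{\kappa^2}.
\]
Both are square integrable, because $h_0$ vanishes to order four at $\pm1$. So $(\xi,W)$ meets the conditions of the auxiliary model. Write $X=(\tilde X',X_2)'$ and $c=(\tilde c',c_5)'$. Relative to Lebesgue measure for the outcome and the law of $(X_1,D,W)$,
\[
q(z\mid c)=\frac1{\sigma c_5}\,h\Big(\frac{y-\tilde x'\tilde c}{\sigma c_5}\ \Big|\ w\Big).
\]
Since $\xi$ is bounded and $c_5$ is near one, Assumption \ref{as:scheme} holds.

Under $\beta$, the variable $D$ is independent of $(V,X_1,X_2,W,Y^*)$. The coordinates $(D,DX_1)$ therefore form a diagonal block of $H$, equal to the matrix $H$ of the auxiliary model. Let $u=(0,0,u_3,u_4,0)'$. Then $\D u$ is $D$ times its auxiliary counterpart for $(u_3,u_4)'$. Neither $\E[\varphi_\tau(V)\mid Z]$ nor $\E[X_2\varphi_\tau(V)\mid Z]$ depends on $D$. Averaging over $D$ in \eqref{eq:A} gives
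\[
Au=\big(0,\ 0,\ (A_0(u_3,u_4)')',\ 0\big)'.
\]
Hence $-\lambda$ is an eigenvalue of $A$, and Proposition \ref{prop:dyn}(b) gives (b).

For (c), let $\mathbb V_1$ consist of the $u\in\U$ with $u_1,\dots,u_4$ odd and $u_5$ even. This is the subspace fixed by the reflection above. Let $\mathbb V_2=\{u\in\mathbb V_1:u_3=u_4=0\}$, the subspace fixed also by the symmetry $D\mapsto-D$. The maps $A$, $\mathcal I_L$ and $N_L$ commute with both symmetries, so Remark \ref{rem:sym} applies to both subspaces. Now $\mathbb V_1$ is the direct sum of $\mathbb V_2$ and an invariant copy of $\U_o$ on which $A$ acts as $A_0$. The multiplicities of $-\lambda$ on $\mathbb V_1$ and $\mathbb V_2$ therefore differ by one. One of them is odd, which proves (c). \qed

\subsection{Proof of Corollary \ref{cor:sample}}

In both models the conditional law of $(X,Y^*)$ given $Z=z$ is weakly continuous in $b$ near the truth, for almost every $z$. This follows from the formulas for $q$, since $g_b(z)>0$ on the interior of the fixed support of $Z$. The contribution of one unit to the criterion is thus bounded and continuous in $(b,c)$ on compact sets, and the uniform law of large numbers applies. With simulation, conditionally on the data and the current iterate, the additional error has variance $O(1/n)$ at each $c$ and is uniformly Lipschitz in $c$. So it also vanishes uniformly on compact sets of $c$.

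The criteria are convex, and the population minimizer is unique by the proof of Lemma \ref{lem:lin}. Take $r$ smaller than the radius in the definition of instability. By induction, $\widehat b^{(t)}\to b^{(t)}$ in probability for every $t$ up to and including the first time at which $\|b^{(t)}-\beta_L\|>r$. That time is finite by Theorem \ref{thm:classical}(b). \qed

\section{Proof of the Result in Section \ref{sec:global}}\label{app:global}

Put $\epsilon=Y^*/X$. The QR step computes $X$-weighted quantiles of $\epsilon$ in the completed data, so every iterate is a nondecreasing spline from $-1$ to $1$. Suppose that $b(1/2)\ge\delta$, and let $\mu=\P_b(\epsilon>0)$. The cell that ends at $\tau=1/2$ and the first cell give, respectively,
\[
\mu-\frac12\ge\frac{\delta}{2L},\qquad1-\mu\ge\frac1{2L}.
\]
These two quantities sum to $1/2$, so their product is at least $\delta/(8L)$.

We have $\P_b(Z=1)=(1+\mu)/3$, while the true probability is $1/2$. By Bayes' rule, the $X$-weighted imputed law of $\epsilon$ is its law under $b$, multiplied by $w_+$ on $\{\epsilon>0\}$ and by $w_-$ on $\{\epsilon\le0\}$, where
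\[
w_+=\frac1{1+\mu}+\frac{3/2}{2-\mu},\qquad w_-=\frac1{2-\mu}+\frac{3/2}{1+\mu},\qquad w_+-w_-\ge\frac49\Big(\mu-\frac12\Big).
\]
The left derivative of the median criterion at $c=\delta$ is $\widetilde\E_b[X(\frac12-\ind{\epsilon\ge\delta})]$. Because $\P_b(\epsilon\ge\delta)\ge1/2$, the mean among imputed units is at most
\[
\frac12\big\{w_-(1-\mu)+w_+\mu\big\}-\frac12w_+=-\frac12(1-\mu)(w_+-w_-)\le-\frac{\delta}{36L}.
\]
The mean among validated units is $5\delta/6$. Since $p\le1/(40L)$ and $L\ge2$, the left derivative is at most
\[
\delta\Big(\frac{5p}6-\frac{1-p}{36L}\Big)\le-\frac{\delta}{200L}.
\]

The sample derivative depends on the data only through finitely many sample means, with coefficients bounded uniformly in $b$, because $\P_b(Z=z)\ge1/3$. So, with probability tending to one, it is at most $-\delta/(400L)$ for all candidates with $b(1/2)\ge\delta$ at once. On that event convexity forces the updated median coefficient to be at least $\delta$, and induction gives the claim for all $t$. The case $b(1/2)\le-\delta$ is symmetric, using the right derivative at $-\delta$.

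With simulated imputations, the derivative is, conditionally on the past, an average of independent bounded terms whose mean is the exact sample derivative. By Hoeffding's inequality, its sign is wrong at a given iteration with probability at most $e^{-2cn}$, for some $c=c(\delta,L)>0$. A union bound over $e^{cn}$ iterations completes the proof. \qed

\end{document}
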